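\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\newtheorem{notation}[theorem]{\indent\sc Notation}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\uppercase{Multiplicative orders of Gauss periods of arbitrary type and applications}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

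\maketitle

\begin{abstract}
We prove that a normal Gauss period of type $(n,k)$ over any finite field, where $n,k\geq2$, has multiplicative order at least $\exp(n^{1/(\varphi(k)+1)}/11)$. Earlier bounds of this kind, beginning with that of von zur Gathen and Shparlinski \cite{GS1}, were confined to $k=2$. We also show that the order exceeds every fixed power of $n$ whenever $k=n^{o(1)}$. As applications we obtain lower bounds for the orders of sparse sums of roots of unity and of explicit generators of $\ell$-adic towers of finite fields.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\F_q$ be the field with $q$ elements, and let $r=nk+1$ be a prime not dividing $q$, where $n,k\geq2$. The group $(\Z/r\Z)^\times$ has a unique subgroup $H$ of order $k$. If $\zeta$ is a primitive $r$-th root of unity in an algebraic closure of $\F_q$, then
\begin{equation}\label{period}
\alpha=\sum_{h\in H}\zeta^h
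\end{equation}
lies in $\F_{q^n}$ and is called a \textit{Gauss period of type $(n,k)$}. We say that $\alpha$ is \textit{normal} if $q$ and $H$ together generate $(\Z/r\Z)^\times$. Its conjugates then form a normal basis of $\F_{q^n}$ with a sparse multiplication table (\cite{ABV}), which is why these elements are widely used in finite field arithmetic.

Computations of Gao and Vanstone \cite{GV} for $k=2$, and of Gao, von zur Gathen and Panario \cite{GGP} for other $k$, indicate that normal Gauss periods have very large multiplicative order. It is a basic problem to prove such a statement, since explicit elements of provably large order are scarce. In 1995, von zur Gathen and Shparlinski (\cite{GS1}) showed that the order is at least $2^{\sqrt{2n}+O(1)}$ when $k=2$ and $q$ is a primitive root modulo $r$. Ahmadi, Shparlinski and Voloch \cite{ASV} and Popovych \cite{Popovych} improved the constant in the exponent, and Chang \cite{Chang} obtained a stronger bound in very large characteristic. These results all concern $k=2$, where $\alpha=\zeta+\zeta^{-1}$ is a binomial of small degree in $\zeta$. The other types are expressly left aside in \cite[\S1]{ASV}. For $k\geq3$ the exponents in (\ref{period}) cannot all be small, and to our knowledge no lower bound superpolynomial in $n$ has been established for even one such $k$.

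In this paper we solve this problem for all fixed $k$. We shall prove that every normal Gauss period of type $(n,k)$ satisfies
\begin{equation}\label{first bound}
\ord(\alpha)\geq\exp\left(\frac{1}{11}\,n^{1/(\varphi(k)+1)}\right)
\end{equation}
(Theorem \ref{main} and Example \ref{constants}). A second argument, suited to growing $k$, gives
\begin{equation}\label{second bound}
\ord(\alpha)\geq\frac{1}{2k}\exp\left(\frac{(\log r)^2}{4\log k}\right),
\end{equation}
so that the order is superpolynomial throughout the range $k=n^{o(1)}$ (Theorem \ref{large type} and Corollary \ref{superpolynomial}). Both bounds are independent of $q$. Finally, we shall apply the method to arbitrary sparse sums of $r$-th roots of unity, and to periods which generate the fields $\F_{q^{\ell^s}}$ for any odd prime $\ell\nmid q$ (Theorems \ref{sparse} and \ref{tower}).

As in \cite{GS1}, we count products of conjugates of $\alpha$ by lifting them to polynomials of small degree. As in \cite{ASV}, we tell such polynomials apart by a term of lowest order. The additional step is to produce many conjugates whose exponents are simultaneously small, and to observe that the distance between the two lowest exponents nearly determines the conjugate. Shrinking the exponents of a sparse polynomial by a common multiplier is a device used in \cite{CFKLLS} to count roots. The torus of dimension $\varphi(k)$ in which we work is familiar from the study of complex Gauss periods (\cite{DGL}).

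\begin{notation}
We write $\varphi$ for the Euler function, $\log$ for the natural logarithm and $|S|$ for the cardinality of a finite set $S$. For a nonzero element $\alpha$ of $\overline{\F}_q$, we denote by $\ord(\alpha)$ its multiplicative order. If $r$ is odd and $a\in\Z/r\Z$, then $[a]$ is the integer in $(-r/2,r/2)$ which represents $a$. Thus $|[a+b]|\leq|[a]|+|[b]|$. The \textit{exponents} of a Laurent polynomial $F\in\F_q[X,X^{-1}]$ are the integers $j$ for which $X^j$ has a nonzero coefficient. If $F\neq0$, its \textit{width} is its largest exponent minus its smallest. If $F$ has at least two terms, its \textit{gap} is its second smallest exponent minus its smallest.
\end{notation}

\section{Conjugates of Gauss periods}\label{conjugates}

We begin with the elementary facts which relate powers of a Gauss period to Laurent polynomials. We allow prime power moduli, since they will be needed in \S\ref{applications}.

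Let $r$ be a power of an odd prime $\ell\nmid q$, let $\mu_r$ be the group of $r$-th roots of unity in $\overline{\F}_q$, and let $\zeta$ be a generator of $\mu_r$. For a subgroup $H$ of $(\Z/r\Z)^\times$ we put
\begin{equation*}
\Gamma=\langle q,H\rangle\subset(\Z/r\Z)^\times\quad\textrm{and}\quad N=|\Gamma|.
\end{equation*}
We call $F\in\F_q[X,X^{-1}]$ \textit{$H$-invariant} if $F(z^h)=F(z)$ for all $z\in\mu_r$ and $h\in H$. The $H$-invariant Laurent polynomials form a ring.

\begin{lemma}\label{invariant}
Let $F$ be $H$-invariant and $z\in\mu_r$.
\begin{itemize}
\item[\textup{(i)}] If $g=q^ih\in\Gamma$ with $i\geq0$ and $h\in H$, then $F(z^g)=F(z)^{q^i}$.
\item[\textup{(ii)}] If $z$ has order $r$, and $F$ is nonzero of width less than $N$, then $F(z)\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $F$ has coefficients in $\F_q$, we have $F(z^{q^ih})=F(z^{q^i})=F(z)^{q^i}$. If $z$ has order $r$ and $F(z)=0$, then $F$ vanishes by (i) at the $N$ distinct points $z^g$ ($g\in\Gamma$). But the number of nonzero roots of a nonzero Laurent polynomial is at most its width. This proves (ii).
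\end{proof}

Now let $k\geq2$ be a divisor of $\ell-1$, and let $H$ be the subgroup of order $k$ in the cyclic group $(\Z/r\Z)^\times$. The Laurent polynomial
\begin{equation*}
f_H(X)=\sum_{h\in H}X^{[h]}
\end{equation*}
is $H$-invariant, and $f_H(\zeta)$ is the sum (\ref{period}). The following fact is well known (\cite{ABV}), and we include the short proof.

\begin{proposition}\label{normal}
A normal Gauss period $\alpha$ of type $(n,k)$ has $n$ conjugates over $\F_q$, and they are linearly independent over $\F_q$. In particular, $\alpha\neq0$ and $\ord(\alpha)\geq n+1$.
\end{proposition}
\begin{proof}
Here $r$ is prime and $N=r-1$. By Lemma \ref{invariant} (i), the conjugates of $\alpha$ are the values $f_H(\zeta^a)$, where $a$ runs over representatives of the $n$ cosets of $H$. A nontrivial linear combination of these values is the value at $\zeta$ of a nonzero $H$-invariant polynomial with exponents in $\{1,\ldots,r-1\}$. It is nonzero by Lemma \ref{invariant} (ii). Since $n\geq2$, the conjugates are $n$ distinct powers of $\alpha$ different from $1$.
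\end{proof}

\begin{lemma}\label{reduction}
Let $H$ have order $k$ as above, and put $\omega=e^{2\pi i/k}\in\mathbb{C}$.
\begin{itemize}
\item[\textup{(i)}] Distinct elements of $H$ are distinct modulo $\ell$, so their difference is a unit of $\Z/r\Z$.
\item[\textup{(ii)}] There is a surjective ring homomorphism $\psi:\Z[\omega]\rightarrow\Z/r\Z$ which maps the group $\langle\omega\rangle$ onto $H$.
\end{itemize}
\end{lemma}
\begin{proof}
The kernel of $(\Z/r\Z)^\times\rightarrow(\Z/\ell\Z)^\times$ is an $\ell$-group, and hence meets $H$ trivially. This gives (i). Let $g$ generate $H$, and let $\Phi_j$ be the $j$-th cyclotomic polynomial. We have $\prod_{j\,|\,k}\Phi_j(g)=g^k-1=0$. For $j<k$ the factor $\Phi_j(g)$ divides $g^j-1$, which is a unit by (i). Thus $\Phi_k(g)=0$, and we may put $\psi(\omega)=g$.
\end{proof}

\section{Multipliers with small residues}\label{multipliers}

In this section we shall count the multipliers which make a given set of residues simultaneously small.

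Let $L$ be a free abelian group of rank $d\geq1$, let $\Omega$ be a finite set of generators of $L$, and let $\psi:L\rightarrow\Z/r\Z$ be a homomorphism. We equip $V=\Hom(L,\R)$ with the norm
\begin{equation*}
\|x\|=\max_{\xi\in\Omega}|x(\xi)|
\end{equation*}
and with the Lebesgue measure for which $L^*=\Hom(L,\Z)$ has covolume $1$. Let $v$ be the volume of $\{x\in V~|~\|x\|<1/2\}$. For $\delta>0$ we define
\begin{equation*}
B(\delta)=\big\{a\in\Z/r\Z~\big|~|[a\psi(\xi)]|<\delta r~\textrm{ for all }\xi\in\Omega\big\}.
\end{equation*}
Each $a\in\Z/r\Z$ gives a point $t_a$ of the torus $V/L^*=\Hom(L,\R/\Z)$, namely
\begin{equation*}
t_a(\xi)=\frac{[a\psi(\xi)]}{r}+\Z,
\end{equation*}
and $a\mapsto t_a$ is a homomorphism. If $x\in V$ lies over $t_a$, then
\begin{equation}\label{lift}
|[a\psi(\xi)]|\leq r\|x\|\quad(\xi\in\Omega).
\end{equation}
The next lemma is the usual lower bound for the size of a Bohr set (compare \cite[\S4.4]{TV}).

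\begin{lemma}\label{Bohr}
If $0<\delta\leq1$, then $|B(\delta)|\geq rv\delta^d$.
\end{lemma}
\begin{proof}
A nonzero element of $L^*$ has norm at least $1$. Hence the ball $\|x\|<\delta/2$ maps injectively onto a subset $U$ of $V/L^*$ of measure $v\delta^d$. The average over $y\in V/L^*$ of the cardinality of
\begin{equation*}
A_y=\{a\in\Z/r\Z~|~t_a\in y+U\}
\end{equation*}
is $rv\delta^d$. Choose $y$ with $|A_y|\geq rv\delta^d$, and fix $a_0\in A_y$. For each $a\in A_y$ the point $t_{a-a_0}$ has a lift of norm less than $\delta$. Therefore $a-a_0\in B(\delta)$ by (\ref{lift}).
\end{proof}

To estimate $v$ we use a theorem of Vaaler.

\begin{proposition}\label{Vaaler}
Every $d$-dimensional linear subspace of the Euclidean space $\R^j$ meets the cube $(-1/2,1/2)^j$ in a set of $d$-dimensional volume at least $1$.
\end{proposition}
\begin{proof}
See \cite{Vaaler}.
\end{proof}

For the rest of this section, let $k\geq2$ divide $\ell-1$. We take $L=\Z[\omega]$, $\Omega=\langle\omega\rangle$ and $\psi$ as in Lemma \ref{reduction}. Then $d=\varphi(k)$, and $B(\delta)$ becomes
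\begin{equation*}
B_H(\delta)=\big\{a\in\Z/r\Z~\big|~|[ah]|<\delta r~\textrm{ for all }h\in H\big\}.
\end{equation*}
We set
\begin{equation*}
\rho_k=\prod_{\substack{\lambda\,|\,k\\ \lambda~\textrm{odd prime}}}\lambda^{1/(2\lambda-2)}.
\end{equation*}

\begin{lemma}\label{volume}
We have $v\geq\rho_k^{-d}$. Consequently,
\begin{equation*}
|B_H(\delta)|\geq r(\delta/\rho_k)^d\quad(0<\delta\leq1).
\end{equation*}
\end{lemma}
\begin{proof}
Let $K=\Q(\omega)$, with different $\mathfrak{d}$ and discriminant $\Delta$. Every $x\in V$ is of the form $x(\xi)=\Tr(\theta\xi)$ for a unique $\theta\in K\otimes_\Q\R$, and $L^*$ corresponds to $\mathfrak{d}^{-1}$. The embeddings $\sigma:K\rightarrow\mathbb{C}$ restrict to distinct characters of $\Omega$. By orthogonality,
\begin{equation}\label{orthogonality}
\sum_{\xi\in\Omega}x(\xi)^2=\sum_{\xi\in\Omega}\Big|\sum_\sigma\sigma(\theta)\sigma(\xi)\Big|^2=k\sum_\sigma|\sigma(\theta)|^2.
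\end{equation}
Put $\Omega'=\Omega$ if $k$ is odd, and let $\Omega'$ be a set of representatives of $\Omega/\{\pm1\}$ if $k$ is even. Let $k'=|\Omega'|$, and embed $V$ in $\R^{k'}$ by $x\mapsto(x(\xi))_{\xi\in\Omega'}$. By (\ref{orthogonality}), the square of the Euclidean norm pulls back to $k'\sum_\sigma|\sigma(\theta)|^2$. The form $\sum_\sigma|\sigma(\theta)|^2$ has Gram determinant $|\Delta|$ on $\Z[\omega]$, and hence $|\Delta|^{-1}$ on $\mathfrak{d}^{-1}$. Moreover,
\begin{equation*}
|\Delta|=k^d\prod_{\substack{\lambda\,|\,k\\ \lambda~\textrm{prime}}}\lambda^{-d/(\lambda-1)}
\end{equation*}
(\cite[Proposition 2.7]{Washington}). Thus the image of $L^*$ has Euclidean covolume
\begin{equation*}
\big((k')^d/|\Delta|\big)^{1/2}=\rho_k^d.
\end{equation*}
The ball $\|x\|<1/2$ is mapped onto a central section of the cube $(-1/2,1/2)^{k'}$, whose Euclidean volume is therefore $v\rho_k^d$. Proposition \ref{Vaaler} gives the first assertion, and the second follows from Lemma \ref{Bohr}.
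\end{proof}

\begin{lemma}\label{size}
We have $1\leq\rho_k\leq(d+1)/2$ and $k\leq2^{d+1}$.
\end{lemma}
\begin{proof}
Suppose that $k$ has $j$ odd prime factors, so that $d\geq2^j$. Each factor of $\rho_k$ lies between $1$ and $3^{1/4}<3/2$. Hence
\begin{equation*}
1\leq\rho_k\leq(3/2)^j\leq(2^j+1)/2\leq(d+1)/2.
\end{equation*}
Next, write $k$ as a product of powers $k_i>1$ of distinct primes. We have $k_i\leq2\varphi(k_i)\leq2^{\varphi(k_i)}$. At most one of the integers $\varphi(k_i)$ is equal to $1$, so their sum is at most $d+1$. This gives $k\leq2^{d+1}$.
\end{proof}

When $r$ is prime, all nonzero elements of $B_H(\delta)$ are units. For prime powers we have the following substitute.

\begin{lemma}\label{units}
If $2d\rho_kr^{-1/d}\leq\delta\leq1$, then $B_H(\delta)$ contains at least
\begin{equation*}
\frac{r}{2}\left(\frac{\delta}{2\rho_k}\right)^d
\end{equation*}
units of $\Z/r\Z$.
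\end{lemma}
\begin{proof}
Let $\Lambda$ be the inverse image in $V$ of $\{t_a~|~a\in\Z/r\Z\}$. Since $\psi$ is surjective, the map $a\mapsto t_a$ is injective. Thus $\Lambda/L^*\cong\Z/r\Z$, and $\Lambda$ is a lattice of covolume $1/r$. Put $R=\rho_kr^{-1/d}$. By Lemma \ref{volume}, the closed ball of radius $R$ has volume $v(2R)^d\geq2^d/r$. Minkowski's convex body theorem gives a nonzero $x_0\in\Lambda$ with $\|x_0\|\leq R$.

For $0\leq j<d$, put $x_j(\xi)=x_0(\omega^j\xi)$. If $x_0$ lies over $t_a$, then $x_j$ lies over $t_{a\psi(\omega)^j}$. Hence $x_j\in\Lambda$, and clearly $\|x_j\|=\|x_0\|$. Since $x_0$ takes rational values, it corresponds to some $\theta\in K^\times$, and $x_j$ corresponds to $\theta\omega^j$. The $x_j$ therefore form a basis of $V$. Every element of $\Lambda$ differs from an integral combination of them by an element of norm at most $dR/2$. It follows that $\Lambda$ is generated by its elements of norm at most $dR$.

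The nonunits form a proper additive subgroup of $\Z/r\Z$. So one of these generators lies over $t_{a_1}$ for a unit $a_1$, and (\ref{lift}) gives
\begin{equation*}
|[a_1h]|\leq dRr\leq\delta r/2\quad(h\in H).
\end{equation*}
Send $a\in B_H(\delta/2)$ to $a$ if it is a unit, and to $a+a_1$ otherwise. This map is at most two-to-one, and its values are units lying in $B_H(\delta)$. We conclude by Lemma \ref{volume}.
\end{proof}

\section{Gauss periods of small type}

We shall now turn the multipliers of \S\ref{multipliers} into distinct powers of a Gauss period, and prove (\ref{first bound}).

\begin{lemma}\label{gaps}
Let $F_1,\ldots,F_M\in\F_q[X,X^{-1}]$ each have at least two terms, and assume that their gaps are pairwise distinct. Then the products $\prod_{i\in S}F_i$, for $S\subset\{1,\ldots,M\}$, are pairwise distinct.
\end{lemma}
\begin{proof}
For $F\neq0$, let $F^*\in1+X\F_q[X]$ be the quotient of $F$ by its lowest term. Then $(FG)^*=F^*G^*$. If $\gamma_i$ is the gap of $F_i$, we have
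\begin{equation*}
F_i^*\equiv1+b_iX^{\gamma_i}\pmod{X^{\gamma_i+1}}\quad\textrm{with }b_i\neq0.
\end{equation*}
Suppose that two subsets $S\neq S'$ give the same product. After cancelling common factors, we may assume that they are disjoint. Choose $j\in S\cup S'$ with $\gamma_j$ minimal, say $j\in S$. Then
\begin{equation*}
\prod_{i\in S}F_i^*\equiv1+b_jX^{\gamma_j}\quad\textrm{and}\quad\prod_{i\in S'}F_i^*\equiv1\pmod{X^{\gamma_j+1}},
\end{equation*}
which is a contradiction.
\end{proof}

In the next proposition $H$ is an arbitrary subgroup of $(\Z/r\Z)^\times$, and $\zeta$, $\Gamma$ and $N$ are as at the beginning of \S\ref{conjugates}.

\begin{proposition}\label{criterion}
Let $E\subset\Z/r\Z$ be a set of $k\geq2$ elements whose pairwise differences are units, and let
\begin{equation*}
f(X)=\sum_{u\in E}b_uX^{[u]}\quad(b_u\in\F_q^\times)
\end{equation*}
be $H$-invariant. Let $w$ be a positive integer, and let $A$ be a subset of $(\Z/r\Z)^\times$ such that
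\begin{equation}\label{small}
|[au]|<\frac{N}{2w}\quad(a\in A,~u\in E).
\end{equation}
If a real number $M_0$ satisfies
\begin{equation}\label{many}
w\leq M_0\leq\frac{N|A|}{k(k-1)\varphi(r)},
\end{equation}
then $f(\zeta)\neq0$ and $\ord(f(\zeta))\geq(M_0/w)^w$.
\end{proposition}
\begin{proof}
The group $\Gamma$ has $\varphi(r)/N$ cosets in $(\Z/r\Z)^\times$. Choose a coset $a_0\Gamma$ such that $A'=A\cap a_0\Gamma$ has at least $N|A|/\varphi(r)$ elements, and let $z$ be the generator of $\mu_r$ with $z^{a_0}=\zeta$. For $a\in A'$ we put
\begin{equation*}
F_a(X)=\sum_{u\in E}b_uX^{[au]}.
\end{equation*}
This Laurent polynomial has exactly $k$ terms. It agrees with $f(X^a)$ on $\mu_r$, and so it is $H$-invariant. Since $a/a_0\in\Gamma$, Lemma \ref{invariant} (i) shows that
\begin{equation}\label{power}
F_a(z)=f(\zeta^{a/a_0})=f(\zeta)^{q^i}\quad\textrm{for some }i\geq0.
\end{equation}
By (\ref{small}) the width of $F_a$ is less than $N$. Hence $F_a(z)\neq0$ by Lemma \ref{invariant} (ii). As $A'$ is nonempty, we obtain $f(\zeta)\neq0$.

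If $F_a$ has gap $\gamma$, then $\gamma\equiv a(u'-u)\pmod{r}$ for an ordered pair of distinct elements $u,u'\in E$. Because $u'-u$ is a unit, $\gamma$ and this pair determine $a$. Thus any given gap occurs for at most $k(k-1)$ elements of $A'$. By (\ref{many}) we can choose $M\geq M_0$ elements $a_1,\ldots,a_M\in A'$ for which the gaps are pairwise distinct.

Let $S$ and $S'$ be distinct $w$-element subsets of $\{1,\ldots,M\}$, and put
\begin{equation*}
D=\prod_{i\in S}F_{a_i}-\prod_{i\in S'}F_{a_i}.
\end{equation*}
Then $D$ is $H$-invariant, and it is nonzero by Lemma \ref{gaps}. Its exponents lie in the open interval $(-N/2,N/2)$ by (\ref{small}). Hence $D(z)\neq0$ by Lemma \ref{invariant} (ii). In view of (\ref{power}), the values $\prod_{i\in S}F_{a_i}(z)$ are therefore distinct powers of $f(\zeta)$. We conclude that
\begin{equation*}
\ord(f(\zeta))\geq\binom{M}{w}\geq\left(\frac{M}{w}\right)^w\geq\left(\frac{M_0}{w}\right)^w.\qedhere
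\end{equation*}
\end{proof}

For $k\geq2$ and $d=\varphi(k)$, we define
\begin{equation*}
c_k=\frac{d+1}{e}\,\big(k(2\rho_k)^d\big)^{-1/(d+1)}.
\end{equation*}

\begin{theorem}\label{main}
Let $\alpha$ be a Gauss period of type $(n,k)$ over $\F_q$, where $n,k\geq2$. Put $r=nk+1$ and $d=\varphi(k)$.
\begin{itemize}
\item[\textup{(i)}] Let $m$ be the order of $q$ in $(\Z/r\Z)^\times/H$, and put $t=mn^{-d/(d+1)}$. If $c_kt\geq d+1$, then $\alpha\neq0$ and
\begin{equation*}
\log\ord(\alpha)\geq(d+1)\left\lfloor\frac{c_kt}{d+1}\right\rfloor.
\end{equation*}
\item[\textup{(ii)}] If $\alpha$ is normal, then
\begin{equation*}
\log\ord(\alpha)\geq\max\left\{c_kn^{1/(d+1)}-(d+1),~\frac{1}{11}\,n^{1/(d+1)}\right\}.
\end{equation*}
\end{itemize}
\end{theorem}
\begin{proof}
(i) Here $N=mk$ and $m\leq n$. We set
\begin{equation*}
w=\left\lfloor\frac{c_kt}{d+1}\right\rfloor\geq1,\qquad y=\left(\frac{m}{2\rho_kwn}\right)^d\leq1,\qquad M_0=\frac{my}{k}.
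\end{equation*}
By the definitions of $t$ and $c_k$,
\begin{equation}\label{ratio}
\frac{M_0}{w}=\frac{t^{d+1}}{k(2\rho_k)^dw^{d+1}}=\left(\frac{ec_kt}{(d+1)w}\right)^{d+1}\geq e^{d+1}.
\end{equation}
In particular, $M_0\geq w$ and $ny\geq my\geq k$. Now let
\begin{equation*}
\delta=\frac{N}{2wr}=\frac{m}{2wn}\left(1-\frac1r\right)\quad\textrm{and}\quad A=B_H(\delta)\setminus\{0\}.
\end{equation*}
Then $A$ consists of units and satisfies (\ref{small}) with $E=H$. Lemma \ref{volume} and Bernoulli's inequality yield
\begin{align*}
|A|&\geq r(1-1/r)^dy-1\geq(r-d)y-1\\
&=n(k-1)y+\big(ny-(d-1)y-1\big)\geq n(k-1)y,
\end{align*}
where the last step uses $ny\geq k\geq d$ and $y\leq1$. Hence
\begin{equation*}
\frac{N|A|}{k(k-1)\varphi(r)}=\frac{m|A|}{nk(k-1)}\geq M_0.
\end{equation*}
We may thus apply Proposition \ref{criterion} to $f=f_H$. Together with (\ref{ratio}), it gives $\alpha\neq0$ and $\log\ord(\alpha)\geq(d+1)w$.

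(ii) Now $m=n$, so $t=n^{1/(d+1)}$. The first bound follows from (i) if $c_kt\geq d+1$, and is trivial otherwise. For the second, Lemma \ref{size} gives
\begin{equation*}
k(2\rho_k)^d\leq(4\rho_k)^{d+1}\leq\big(2(d+1)\big)^{d+1},
\end{equation*}
so that $c_k\geq1/(2e)$. We distinguish two cases.
\begin{itemize}
\item[] \textbf{Case 1.} Suppose that $c_kt\geq d+1$. Since $\lfloor x\rfloor\geq x/2$ for $x\geq1$, part (i) gives
\begin{equation*}
\log\ord(\alpha)\geq\frac{c_kt}{2}\geq\frac{t}{4e}>\frac{t}{11}.
\end{equation*}
\item[] \textbf{Case 2.} Suppose that $c_kt<d+1$, so that $d+1>t/(2e)$. By Proposition \ref{normal} we have $\ord(\alpha)\geq n+1\geq3$, which suffices if $t\leq2$. If $t>2$, then
\begin{equation*}
\log\ord(\alpha)>\log n=(d+1)\log t>\frac{\log2}{2e}\,t>\frac{t}{11}.
\end{equation*}
\end{itemize}
This completes the proof.
\end{proof}

\begin{remark}
For $k=2$, Theorem \ref{main} recovers the exponent $\sqrt{n}$ of \cite{GS1}, although with a smaller constant than those of \cite{GS1,ASV,Popovych}. The new content is the case $k\geq3$.
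\end{remark}

\begin{example}\label{constants}
We have $\rho_3=\rho_6=3^{1/4}$, $\rho_4=1$ and $\rho_5=5^{1/8}$. Thus a normal Gauss period $\alpha$ of type $(n,k)$ over any finite field satisfies
\begin{equation*}
\log\ord(\alpha)\geq\left\{
\begin{array}{ll}
0.40\,n^{1/3}-3&\textrm{if $k=3$},\\
0.43\,n^{1/3}-3&\textrm{if $k=4$},\\
0.65\,n^{1/5}-5&\textrm{if $k=5$},\\
0.31\,n^{1/3}-3&\textrm{if $k=6$}.
\end{array}\right.
\end{equation*}
\end{example}

\begin{example}
We illustrate the construction with $q=2$ and $r=211$, for which $2$ is a primitive root. For the type $(70,3)$ we have $H=\{1,14,-15\}$ and $N=210$. Six of the polynomials $F_a$ are as follows.
\begin{equation*}
\begin{array}{r|l|r}
a&F_a(X)&\textrm{gap}\\ \hline
1&X^{-15}+X+X^{14}&16\\
-1&X^{-14}+X^{-1}+X^{15}&13\\
2&X^{-30}+X^{2}+X^{28}&32\\
-2&X^{-28}+X^{-2}+X^{30}&26\\
13&X^{-29}+X^{13}+X^{16}&42\\
-13&X^{-16}+X^{-13}+X^{29}&3
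\end{array}
\end{equation*}
The gaps are distinct, and all exponents have absolute value less than $35=N/6$. Hence different choices of three of the conjugates $F_a(\zeta)$ give different products.
\end{example}

\section{Gauss periods of large type}

Theorem \ref{main} loses its force once $\varphi(k)$ is comparable with $\log n$. In this section we shall prove (\ref{second bound}), by working with products which have few terms instead of small width.

\begin{theorem}\label{large type}
Let $\alpha$ be a normal Gauss period of type $(n,k)$ over $\F_q$, where $n,k\geq2$, and put $r=nk+1$. Then
\begin{equation*}
\ord(\alpha)\geq\frac{1}{2k}\exp\left(\frac{(\log r)^2}{4\log k}\right).
\end{equation*}
\end{theorem}
\begin{proof}
Put $\tau=\log r/\log k$ and $w=\lfloor\tau/2\rfloor$. The asserted bound is $\frac12k^{\tau^2/4-1}$, which is less than $1$ if $w=0$. So we assume that $w\geq1$. Then $k^{2w}\leq r$, and the inequality is strict because $r$ is prime.

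Call $\mathbf{a}=(a_1,\ldots,a_w)\in(\Z/r\Z)^w$ \textit{good} if the $k^w$ sums
\begin{equation*}
a_1h_1+\cdots+a_wh_w\quad(h_1,\ldots,h_w\in H)
\end{equation*}
are pairwise distinct, and let $\Sigma(\mathbf{a})$ be the set of these sums. Each unordered pair of distinct elements of $H^w$ excludes one hyperplane, and there are fewer than $k^{2w}/2<r/2$ such pairs. Hence at least $r^w/2$ tuples are good. The entries of a good tuple are nonzero, so
\begin{equation*}
\beta(\mathbf{a})=\prod_{i=1}^wf_H(\zeta^{a_i})=\sum_{s\in\Sigma(\mathbf{a})}\zeta^s
\end{equation*}
is a power of $\alpha$ by Lemma \ref{invariant} (i).

We claim that $\beta(\mathbf{a})$ determines $\Sigma(\mathbf{a})$. Let $\mathbf{a}$ and $\mathbf{a}'$ be good tuples with $\beta(\mathbf{a})=\beta(\mathbf{a}')$. Representing residues by $0,\ldots,r-1$, we form
\begin{equation*}
D(X)=\sum_{s\in\Sigma(\mathbf{a})}X^s-\sum_{s\in\Sigma(\mathbf{a}')}X^s\in\F_q[X].
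\end{equation*}
This polynomial is $H$-invariant and vanishes at $\zeta$. By Lemma \ref{invariant} (i), it vanishes at all $r-1$ generators of $\mu_r$. Thus it is a constant multiple of $1+X+\cdots+X^{r-1}$. But it has at most $2k^w\leq k^{2w}<r$ terms. Hence $D=0$, which proves the claim.

Fix $h\in H\setminus\{1\}$. For a good tuple $\mathbf{a}$, the elements
\begin{equation*}
s_0=a_1+\cdots+a_w\quad\textrm{and}\quad s_i=s_0+(h-1)a_i\quad(1\leq i\leq w-1)
\end{equation*}
belong to $\Sigma(\mathbf{a})$, and $(s_0,\ldots,s_{w-1})$ determines $\mathbf{a}$. Therefore at most $k^{w^2}$ good tuples have the same set $\Sigma(\mathbf{a})$. It follows that
\begin{equation*}
\ord(\alpha)\geq\frac{r^w}{2k^{w^2}}=\frac12k^{\tau^2/4-(\tau/2-w)^2}\geq\frac12k^{\tau^2/4-1}.\qedhere
\end{equation*}
\end{proof}

\begin{corollary}\label{superpolynomial}
Let $C>0$. A normal Gauss period of type $(n,k)$ with $2\leq k\leq n^{1/(4C+4)}$ has order greater than $n^C$.
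\end{corollary}
\begin{proof}
We have $\log r/(4\log k)\geq C+1$ and $2k<r$. By Theorem \ref{large type}, the order is at least $r^{C+1}/(2k)>n^C$.
\end{proof}

\begin{remark}
If $k$ is bounded by a fixed power of $\log n$, then Theorem \ref{large type} gives $\log\ord(\alpha)\gg(\log n)^2/\log\log n$. We do not know whether the exponent $1/(\varphi(k)+1)$ in Theorem \ref{main} can be replaced by a positive constant independent of $k$.
\end{remark}

\section{Application to sparse elements and $\ell$-adic towers}\label{applications}

Proposition \ref{criterion} does not require the exponents to form a group, nor the modulus to be prime. We shall use each of these freedoms in turn.

\begin{theorem}\label{sparse}
Let $r\nmid q$ be an odd prime, $\zeta\in\overline{\F}_q$ be a primitive $r$-th root of unity and $m=[\F_q(\zeta):\F_q]$. Let
\begin{equation*}
\alpha=b_1\zeta^{u_1}+\cdots+b_k\zeta^{u_k},
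\end{equation*}
where $k\geq2$, the $b_i$ lie in $\F_q^\times$ and the $u_i$ are distinct modulo $r$. If
\begin{equation*}
w=\left\lfloor\frac{m}{11\,r^{1-1/k}}\right\rfloor\geq1,
\end{equation*}
then $\alpha\neq0$ and $\ord(\alpha)\geq e^{kw}/r$.
\end{theorem}
\begin{proof}
Put $\alpha'=\zeta^{-u_1}\alpha$. If $\alpha'\neq0$, then $\ord(\alpha')\leq r\ord(\alpha)$. So it suffices to show that $\alpha'\neq0$ and $\ord(\alpha')\geq e^{kw}$.

We take $H=\{1\}$, so that $N=m$, and $E=\{u_i-u_1~|~1\leq i\leq k\}$. In Lemma \ref{Bohr}, let $L=\Z^{k-1}$, let $\Omega$ be its standard basis, and let $\psi$ map $\Omega$ onto $E\setminus\{0\}$. Then $v=1$. We set
\begin{equation*}
\delta=\frac{m}{2wr},\qquad A=B(\delta)\setminus\{0\},\qquad M_0=\frac{m\delta^{k-1}}{k^2}.
\end{equation*}
Condition (\ref{small}) holds by the choice of $\delta$. Since $k^22^{k-1}\leq4^k$, we have
\begin{equation*}
\frac{M_0}{w}=\frac{m^k}{k^22^{k-1}r^{k-1}w^k}\geq\left(\frac{11}{4}\right)^k>e^k.
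\end{equation*}
In particular, $r\delta^{k-1}\geq k^2M_0\geq k$. Lemma \ref{Bohr} now gives
\begin{equation*}
|A|\geq r\delta^{k-1}-1\geq\frac{k-1}{k}\,r\delta^{k-1},
\end{equation*}
which implies (\ref{many}). The theorem follows from Proposition \ref{criterion}.
\end{proof}

\begin{remark}
Fix $k\geq2$. If $q$ is a primitive root modulo a sufficiently large prime $r$, then Theorem \ref{sparse} shows that every polynomial in $\zeta$ over $\F_q$ of degree less than $r$ with exactly $k$ terms has order at least $\exp(kr^{1/k}/12)$. More generally, the bound is superpolynomial in $r$ when $m\geq r^{1-1/k+\varepsilon}$ for a fixed $\varepsilon>0$. Binomials were treated by Popovych \cite{Popovych}, and the threshold $r^{1/2+\varepsilon}$ for $k=2$ is the one which occurs in Voloch's theorem on points of plane curves (\cite{Voloch}).
\end{remark}

Finally, let $\ell\nmid q$ be an odd prime. The fields $\F_{q^{\ell^s}}$ can be constructed by descent from a cyclotomic tower, following Shoup \cite{Shoup} (see also \cite{DDS}). We show that the periods arising in this way have large order. Choose a divisor $k\geq2$ of $\ell-1$ with $q^k\equiv1\pmod{\ell}$; one may always take $k=\ell-1$. Let $\ell^b$ be the exact power of $\ell$ dividing $q^k-1$.

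\begin{theorem}\label{tower}
For $s\geq1$, put $n=\ell^s$ and $r=\ell^{s+b}$. Let $H$ be the subgroup of order $k$ in $(\Z/r\Z)^\times$, let $\zeta\in\overline{\F}_q$ be a primitive $r$-th root of unity, and put $\alpha_s=\sum_{h\in H}\zeta^h$. Then $\F_q(\alpha_s)=\F_{q^n}$ and
\begin{equation*}
\ord(\alpha_s)\geq\exp\big(c\,n^{1/(\varphi(k)+1)}\big),
\end{equation*}
where $c>0$ depends only on $q$, $\ell$ and $k$.
\end{theorem}
\begin{proof}
Since $\ell$ is odd, $q^k$ has order $n$ modulo $r$. Hence $q^n\in H$, so that $\alpha_s\in\F_{q^n}$. As $\gcd(k,n)=1$, we also obtain $N=kn$.

Put $\mathbb{K}=\F_{q^k}$. Then $[\mathbb{K}(\zeta):\mathbb{K}]=n$ and $\zeta^n\in\mathbb{K}$, and the powers $\zeta^j$ with $0\leq j<n$ form a basis of $\mathbb{K}(\zeta)$ over $\mathbb{K}$. Every intermediate field other than $\mathbb{K}(\zeta)$ is contained in $\mathbb{K}(\zeta^\ell)$, which is spanned by the basis elements with $\ell\,|\,j$. The elements of $H$ are prime to $\ell$, and they are distinct modulo $n$ by Lemma \ref{reduction} (i). Thus $\alpha_s\notin\mathbb{K}(\zeta^\ell)$. It follows that $\alpha_s$ has degree $n$ over $\mathbb{K}$, and hence $\F_q(\alpha_s)=\F_{q^n}$. In particular $\ord(\alpha_s)\geq2$, and it is enough to prove the bound for large $s$.

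Put $d=\varphi(k)$ and $\kappa=N/r=k\ell^{-b}<1$. Note that $\kappa$ does not depend on $s$. We set
\begin{equation*}
w=\left\lfloor\frac1e\left(\frac{n}{2k}\Big(\frac{\kappa}{4\rho_k}\Big)^d\right)^{1/(d+1)}\right\rfloor,
\end{equation*}
which is positive for large $s$, and
\begin{equation*}
\delta=\frac{\kappa}{2w},\qquad M_0=\frac{n}{2k}\left(\frac{\delta}{2\rho_k}\right)^d.
\end{equation*}
Then $M_0/w\geq e^{d+1}$. Since $\delta$ has order of magnitude $r^{-1/(d+1)}$, the hypothesis of Lemma \ref{units} holds for large $s$. The set $A$ of units in $B_H(\delta)$ satisfies (\ref{small}) with $E=H$, and
\begin{equation*}
\frac{N|A|}{k(k-1)\varphi(r)}\geq\frac{kn}{k^2r}\cdot\frac{r}{2}\left(\frac{\delta}{2\rho_k}\right)^d=M_0.
\end{equation*}
By Lemma \ref{reduction} (i), we may apply Proposition \ref{criterion} to $f_H$. It gives $\log\ord(\alpha_s)\geq(d+1)w$, as required.
\end{proof}

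\begin{example}
Let $q=2$.
\begin{itemize}
\item[(i)] For $\ell=7$ we may take $k=3$, and then $b=1$. Thus $\F_{2^n}$ with $n=7^s$ is generated by a sum of three roots of unity of order $7^{s+1}$, and this sum has multiplicative order at least $\exp(cn^{1/3})$.
\item[(ii)] For $\ell=11$ we have $k=10$, and $b=1$ because $2^{10}-1=3\cdot11\cdot31$. Thus $\F_{2^n}$ with $n=11^s$ is generated by a sum of ten roots of unity of order $11^{s+1}$, and this sum has multiplicative order at least $\exp(cn^{1/5})$.
\end{itemize}
\end{example}

\end{document}
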